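\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\oo}{^{\circ}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Involutions in superstable groups of degenerate type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected superstable group whose Sylow $2$-subgroups are finite has no involutions. This removes the hypothesis of finite Morley rank from a theorem of Borovik, Burdges and Cherlin. The statement is false for stable groups. More generally, in a connected superstable group with no infinite elementary abelian $2$-subgroup, every $2$-element lies in a divisible abelian $2$-subgroup. The main new ingredient is a rigidity property of groups which are minimal subject to not being $2$-divisible.
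\end{abstract}

\maketitle

\section{Introduction}

Several of the basic theorems on groups of finite Morley rank have turned out not to depend on the finiteness of the rank. An infinite superstable field is algebraically closed, and Berline and Lascar \cite{BL} carried the indecomposability theorem and many of its consequences over to superstable groups, where the dimension is an ordinal. The theory of involutions has largely stayed behind. It was developed for the Cherlin--Zilber Algebraicity Conjecture (see \cite{ABC}, and \cite{Te} for the present state of that problem), and it uses the additivity of the rank and the descending chain condition at every turn.

One of its central results is the theorem of Borovik, Burdges and Cherlin \cite{BBC}: a connected group of finite Morley rank with finite Sylow $2$-subgroups has no involutions. We will show that this too is a theorem about superstable groups. Our groups may carry additional structure, and are not assumed to be saturated. A group is \emph{connected} if it has no proper definable subgroup of finite index, and a \emph{Sylow $2$-subgroup} is a maximal $2$-subgroup.

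\begin{theorem}\label{main}
Let $G$ be a connected superstable group whose Sylow $2$-subgroups are finite. Then $G$ has no involutions.
\end{theorem}

This is as far as one can go in the stability hierarchy. There is a connected stable group with a Sylow $2$-subgroup of order $2$, and there is a connected supersimple group of finite rank with Sylow $2$-subgroups of order $4$ (\S\ref{after}).

In finite Morley rank, the result of \cite{BBC} was strengthened by Burdges and Cherlin \cite{BC}. They showed that in a connected group with no unipotent $p$-subgroup, the definable hull of a generic element is $p$-divisible, and every $p$-element lies in a \emph{$p$-torus}, that is, a divisible abelian $p$-subgroup. We obtain Theorem~\ref{main} from the corresponding stronger statement.

\begin{theorem}\label{toral}
Let $G$ be a connected superstable group with no infinite elementary abelian $2$-subgroup. Then every $2$-element of $G$ lies in a $2$-torus, and the square of a generic element is generic.
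\end{theorem}

The same proof applies to odd primes, provided that the hypothesis on $2$-subgroups is retained.

\begin{theorem}\label{odd}
Let $p$ be an odd prime, and let $G$ be a connected superstable group with no infinite elementary abelian $p$-subgroup or $2$-subgroup. Then every $p$-element of $G$ lies in a $p$-torus, and the $p$-th power of a generic element is generic. In particular, if $G$ has no infinite abelian $p$-subgroup, then it has no element of order $p$.
\end{theorem}

In finite Morley rank the hypothesis on $2$-subgroups is not needed here, because groups of even type have been classified \cite{ABC,BBC,BC}. We have not been able to remove it in infinite rank.

Both \cite[Theorem 2]{BBC} and \cite[Theorem 3*]{BC} are local statements, whose hypotheses concern a single centralizer. For $p=2$ we can extend these to $\omega$-stable groups of any rank.

\begin{theorem}\label{local}
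Let $G$ be a connected $\omega$-stable group, and $a\in G$ a $2$-element whose centralizer has no infinite elementary abelian $2$-subgroup. Then $a$ lies in a $2$-torus.
\end{theorem}

For groups of finite Morley rank all four statements are known. We have not found them in the literature for groups of infinite rank, even in the $\omega$-stable case.

Two obstacles arise. The first is that the rank is not additive, and this can be dealt with by working one leading term at a time. The second is more serious. In an $\omega$-stable group, a failure of $2$-divisibility is always caused by an element of finite order, and torsion lifts from quotients. In a superstable group neither is true. Consider $(\mathbb{Q},+)$ with a predicate for $\Z$. It is connected, superstable and torsion free, but it has a definable subgroup which is not $2$-divisible, and a quotient containing a $2$-torus. So two involutions $i,j$ may fail to be conjugate although the hull of $ij$ contains no involution, and the dihedral case division of \cite{BBC} breaks down. Nor is the hypothesis of Theorem~\ref{main} inherited by quotients.

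Our remedy is to replace cyclic $p$-groups by \emph{atoms}, the abelian type-definable groups which are minimal subject to not being $p$-divisible. An atom may be infinite and torsion free. We show that atoms are rigid (Lemma~\ref{rigid}), so that they can play the part of the tori of \cite{Ch} in genericity arguments. It then turns out that a minimal counterexample has no infinite atoms.

Much of the surrounding strategy is borrowed. The generic covering by cosets $aC\oo(a)$, the two cases of \S\ref{black}, and the passage from odd primes to the prime $2$ are adapted from \cite{BBC}, where the black box method of \cite{Br} was brought into the subject. The plan of proving generic divisibility, then a covering theorem for cosets, and then torality is that of \cite{BC}. We use no Sylow theory and no classification theorem.

\section{Ranks and the group $d(g)$}\label{prelim}

We work in a monster model of a superstable theory, with imaginaries. Through \S\ref{lifting}, groups and subgroups are type-definable. A \emph{section} is a quotient $H/K$ of a subgroup $H$ by a relatively definable normal subgroup $K$; it is again a group. Parameters for the ambient groups are tacitly included in every base set. We use the following standard facts \cite{BL,Po,Wa}.

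\begin{enumerate}
\item[(S1)] Every group is an intersection of definable groups, and a normal subgroup is an intersection of relatively definable normal subgroups. Descending chains of subgroups have bounded length. The centralizer of a set is the centralizer of a finite subset, and the normalizer of a subgroup is type-definable. Every set $X$ lies in a smallest subgroup $d(X)$, and $d(x)$ is an intersection of $x$-definable groups.

\item[(S2)] The Lascar rank satisfies
\[
\U(a/Ab)+\U(b/A)\le \U(ab/A)\le \U(a/Ab)\oplus \U(b/A).
\]
Here we allow infinite tuples definable from a finite one, such as a coset $xH$, or the canonical parameter $\code{Z}$ of a group $Z=d(x)$. A subgroup of $H$ has rank $\U(H)$ if and only if it contains the connected component $H\oo$. The generic elements of a coset of $H$ are those of rank $\U(H)$, and if $H$ is connected they all have the same type.

\item[(S3)] Fix an ordinal $\alpha$. If $\U(a/A)=\omega^\alpha m+\beta$ with $m<\omega$ and $\beta<\omega^\alpha$, we write $\dim(a/A)=m$, and similarly for groups. By (S2), $\dim$ is additive. A group $H$ of dimension $m$ has a unique connected subgroup $H^\alpha$ of rank $\omega^\alpha m$. It is normal, and it lies in every subgroup of dimension $m$.
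\end{enumerate}

We call $H$ \emph{$\alpha$-connected} if $H=H^\alpha$, and we write $C^\alpha(X)$ for $C(X)^\alpha$. Every $\alpha$-connected subgroup of $H$ lies in $H^\alpha$.

\begin{lemma}\label{monomial}
\begin{enumerate}
\item[(a)] If $\U(a/A)=\omega^\alpha m$ and $b$ is definable over $Aa$, then $\U(b/A)=\omega^\alpha\dim(b/A)$. In particular, if $\dim(b/A)=0$ then $b$ is algebraic over $A$.
\item[(b)] If $H$ is $\alpha$-connected and $\dim Z(H)=0$, then $H/Z(H)$ is centerless and $\alpha$-connected, of the same rank as $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\U(b/A)=\omega^\alpha r+\beta$ with $\beta<\omega^\alpha$, then $\dim(a/Ab)=m-r$. So $\U(a/A)\ge\omega^\alpha m+\beta$ by (S2), and $\beta=0$.

(b) The rank is given by (a). If $x$ is central modulo $Z(H)$, then $h\mapsto[x,h]$ is a homomorphism into $Z(H)$. Its kernel has full dimension, and so is $H$.
\end{proof}

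Fix a prime $p$. For an abelian group $D$, we write $D^p$ for the subgroup of $p$-th powers and $D[p]$ for the kernel of the $p$-th power map.

\begin{definition}
A group is \emph{$p$-lean} if none of its sections is an infinite elementary abelian $p$-group. It is \emph{admissible} if it is both $p$-lean and $2$-lean.
\end{definition}

These properties pass to sections, and depend only on the connected component. An abelian $p$-lean group has only finitely many elements of any given order $p^k$. Leanness will be our working hypothesis until \S\ref{lifting}, where we derive it from the hypotheses of the theorems.

The group $d(x)$ is abelian, and any element which centralizes or inverts $x$ centralizes or inverts $d(x)$. For a definable homomorphism $f$ we have $f(d(x))=d(f(x))$. In particular $d(x)^p=d(x^p)$, and this has index $1$ or $p$ in $d(x)$. We call $x$ \emph{regular} (or \emph{$p$-regular}) if $d(x)$ is $p$-divisible. A connected group is \emph{generically regular} if its generic elements are regular.

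\begin{lemma}\label{regular}
If $x$ and $x^p$ have the same type, then $x$ is regular. A generic element $g$ of a connected $p$-lean group is regular if and only if $g^p$ is generic.
\end{lemma}

\begin{proof}
If $x\notin d(x^p)$, then some formula $\varphi(u,x^p)$ defines a group containing $x^p$ but not $x$. The elements $x_k=x^{p^k}$ all have the same type, so $\varphi(x_l,x_{k+1})$ holds exactly when $l>k$. This contradicts stability.

If $g^p$ is generic, it follows that $g$ is regular. Conversely, if $g\in d(g^p)$, then $g$ is algebraic over $g^p$ because $d(g^p)[p]$ is finite. So $g^p$ has full rank.
\end{proof}

\begin{definition}
An \emph{atom} (or \emph{$p$-atom}) is an abelian group $Z\ne Z^p$ all of whose proper subgroups lie in $Z^p$. The elements $z\in Z\setminus Z^p$ are its \emph{generators}; each satisfies $d(z)=Z$.
\end{definition}

The finite atoms are the nontrivial cyclic $p$-groups. An infinite example is given by $\bigcap_{p\nmid m}m\Z$, in a saturated extension of $\Z$.

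\begin{lemma}\label{atoms}
Let $Z$ be an atom with generator $z$.
\begin{enumerate}
\item[(a)] A nontrivial image of $Z$ under a definable homomorphism is an atom.
\item[(b)] If $S=ZS_1$ is abelian and $S/S_1$ is $p$-divisible, then $Z\le S_1$.
\item[(c)] If $c$ is regular and commutes with $z$, then $d(zc)=Z\,d(c)$.
\item[(d)] Let $D=d(x)$. A subgroup of $D$ not contained in $D^p$ contains an atom not contained in $D^p$. In particular, a group has no atoms if and only if all its elements are regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel lies in $Z^p$, and proper subgroups of the image pull back to proper subgroups of $Z$.

(b) We have $Z\le Z^pS_1$, so $Z=Z^p(Z\cap S_1)$. Hence $Z\cap S_1$ is not a proper subgroup of $Z$.

(c) Let $S=Z\,d(c)$ and $S_1=d(zc)$. Then $S=ZS_1=d(c)S_1$. So $S/S_1$ is $p$-divisible, and (b) applies.

(d) The subgroup $D^p$ has finite index, so it is relatively definable. By compactness, the given subgroup contains a subgroup $Y$ minimal subject to $Y\not\le D^p$. Then $Y=d(y)$ for any $y\in Y\setminus D^p$. So $Y^p$ has index at most $p$ in $Y$, and must equal $Y\cap D^p$. Thus $Y$ is an atom.
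\end{proof}

\section{Genericity}

An abelian $p$-lean group has only finitely many cyclic $p$-subgroups of a given order. The following is our substitute for this in the case of infinite atoms.

\begin{lemma}[Rigidity]\label{rigid}
Let $D$ be an abelian group defined over $A$, with $\U(D)<\omega^{\alpha+1}$ and $D[p]$ finite. If $Z\le D$ is an atom, then $\dim(\code Z/A)=0$.
\end{lemma}

\begin{proof}
We write $D$ additively. Let $z$ generate $Z$. Choose a model $M\supseteq A$ with $\U(z/M)=\omega^\alpha\dim(z/A)$. In the equation
\[
\dim(z/A)=\dim(z/A\code Z)+\dim(\code Z/A),
\]
replacing $A$ by $M$ preserves the left side and cannot increase either term on the right. So $\dim(\code Z/A)=\dim(\code Z/M)$, and it suffices to show that $Z$ is defined over $M$.

Let $z=z_1,z_2,\dots$ be a Morley sequence over $M$, and put
\[
Z_k=d(z_k),\qquad S_k=Z_1+\dots+Z_k,\qquad s_k=z_1+\dots+z_k.
\]
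By Lemma~\ref{monomial}(a), $\U(s_k/M)=\omega^\alpha r_k$ for integers $r_k$. These are nondecreasing and bounded, so we may fix $k$ with $r_{2k}=r_k$. Let $q$ be the type of $s_k$ over $M$, and consider its independent realizations $s=s_k$ and $s'=s_{2k}-s_k$. Put $b=s-s'$.

We claim that $b$ is regular. By the choice of $k$, the sum $s+s'$ is independent from each of $s$ and $s'$ over $M$. So if $u$ realizes the type of $s+s'$ independently from $(s,s')$, then $u-s$ and $u-s'$ both realize $q$ independently from $(s,s')$. Thus $b$ lies in the stabilizer of $q$. As $s$ and $s'$ have the same type over the model $M$, it lies in the connected component $B$ of that stabilizer. Now $\U(b/M)\ge\U(q)\ge\U(B)$, so $b$ is generic in $B$. Since $B[p]$ is finite, $pb$ is generic in $B$ as well, and Lemma~\ref{regular} proves the claim.

It follows that $b\in pS_{2k}$. Hence $z_{2k}\in S_{2k-1}+pS_{2k}$, and $S_{2k}/S_{2k-1}$ is $p$-divisible. By Lemma~\ref{atoms}(b), $Z_{2k}\le S_{2k-1}$.

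Now let $l$ be least with $Z_{l+1}\le S_l$, and put $S=S_l$. As the $z_m$ form an indiscernible set, each $Z_m$ lies in the sum of any $l$ others. So $S=Z_{l+1}+\dots+Z_{2l}$. Being defined over each of two independent tuples, $S$ is defined over $M$. The subgroup $pS$ has finite index in $S$, so its cosets are defined over $M$, and therefore $z_l-z_1\in pS$. If $l>1$, this makes $S/S_{l-1}$ $p$-divisible. Then $Z_l\le S_{l-1}$, contrary to the choice of $l$. So $l=1$, and $Z=S$ is defined over $M$.
\end{proof}

Adapting a term of Jaligot \cite{Ja}, we call a connected subgroup $L$ of a connected group $N$ \emph{generous} if a generic element of $N$ is conjugate in $N$ to a generic element of $L$. This does not depend on the base set, and it is a transitive relation.

\begin{lemma}[Covering]\label{cover}
Let $N$ be an $\alpha$-connected $p$-lean group of dimension $n$, defined over $A$. Let $z\in N$ generate an atom $Z$, and suppose that $H=C_N^\alpha(z)$ is generically regular. Take $c$ generic in $H$ over $Az$, and $h$ generic in $N$ over $Azc$.
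\begin{enumerate}
\item[(a)] The element $(zc)^h$ is generic in $N$ over $Az$.
\item[(b)] $\dim(\code Z/A)\le n-\dim H$.
\item[(c)] If $N$ is generically regular as well, then $Z\le d(c)\le H$, and $H$ is generous in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y=zc$. By Lemma~\ref{atoms}(c), $d(y)=Z\,d(c)$.

(a) We have $\dim(z^h/Az)=n-\dim H$, and
\[
\dim(y^h/Azz^h)\ge\dim(y^h/Azh)=\dim H.
\]
So $\dim(z^h,y^h/Az)\ge n$. The graph $\{(u,u^h):u\in Z\}$ is an atom in the abelian group $Z\times d(y^h)$. By Lemma~\ref{rigid}, its canonical parameter has dimension $0$ over $Azy^h$. This graph and $z$ together determine $z^h$. Hence $\dim(z^h/Azy^h)=0$, and $\dim(y^h/Az)=n$.

(b) Lemma~\ref{rigid} gives $\dim(\code Z/Ay)=0$. So
\[
n\ge\dim(y,\code Z/A)\ge\dim(\code Z/A)+\dim(y/Az)=\dim(\code Z/A)+\dim H.
\]

(c) By (a), $d(y)=Z\,d(c)$ is $p$-divisible. So $Z\le d(c)$ by Lemma~\ref{atoms}(b). Then $y$ is generic in $H$, and (a) says that $H$ is generous.
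\end{proof}

The next lemma takes the place of the lifting of torsion in our inductions. Here $G$ may have any rank.

\begin{lemma}\label{extension}
Let $G$ be a connected group, and $N$ a normal $\alpha$-connected $p$-lean subgroup. Suppose that every $\alpha$-connected subgroup of $N$ is generically regular, and that so is $G/K$ for every relatively definable normal subgroup $K\ge N$. Then $G$ is generically regular.
\end{lemma}

\begin{proof}
Let $g$ be generic in $G$, and suppose that $D=d(g)$ is not $p$-divisible. For each $K$ as in the statement, $D=D^p(D\cap K)$. So $D\cap N\not\le D^p$ by compactness, and there is an atom $Z\le D\cap N$ with $Z\not\le D^p$. Put $H=C_N^\alpha(Z)$. By Lemma~\ref{cover}(c), $Z\le H$.

Let $A$ be the base set together with the coset $gN$, so that $\dim(g/A)=\dim N$. By Lemma~\ref{cover}(b), $\dim(g/A\code Z)\ge\dim H$. Now $g$ lies in $gN\cap C_G(Z)$, which is a coset of $C_N(Z)$ defined over $A\code Z$. So the coset $gH$ has dimension $0$ over $A\code Z$. Let $B$ consist of $A$, $\code Z$ and $gH$. Then $g$ is generic in $gH$ over $B$.

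The elements $z\in Z$ with $gz\in D^p$ form a coset of $Z^p$, disjoint from $D^p$. This coset is generic in $Z$, so we may choose $z$ in it independent from $g$ over $B$. Then $g$ and $gz$ are both generic in $gH$ over $Bz$, and have the same type over $z$. Since $z\in d(g)$, we get $z\in d(gz)\le D^p$, a contradiction.
\end{proof}

\section{Minimization}\label{minimization}

This section and the next two are devoted to the following.

\begin{proposition}\label{generic}
Every connected admissible group is generically regular.
\end{proposition}

Let $G$ be a counterexample of minimal rank, and let $\omega^\alpha n$ be the leading term of $\U(G)$. If $G^\alpha<G$, then Lemma~\ref{extension} applies with $N=G^\alpha$. So $G$ is $\alpha$-connected. By the same lemma, $G$ has no proper nontrivial normal $\alpha$-connected subgroup. By Lemma~\ref{regular}, $G$ is not abelian, and therefore $\dim Z(G)=0$.

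If $g$ is generic, then $g^p$ has the same dimension as its image in $G/Z(G)$. So $G/Z(G)$ is again a counterexample, by Lemma~\ref{regular}. In view of Lemma~\ref{monomial}(b) we may assume the following.
\begin{equation}\tag{\dag}
\parbox{0.82\textwidth}{$G$ is admissible, $\alpha$-connected and centerless. It is not generically regular, but all its proper $\alpha$-connected subgroups are.}
\end{equation}
Then $G$ contains atoms, and Lemma~\ref{cover}(a) applies to each of them.

\begin{lemma}\label{noatoms}
No proper $\alpha$-connected subgroup of $G$ contains an atom.
\end{lemma}

\begin{proof}
Suppose that such a subgroup $L$ contains a generator $z$ of an atom. By Lemma~\ref{cover}(c) applied to $L$, we have $z\in C_L^\alpha(z)\le H=C_G^\alpha(z)$. So if $c$ is generic in $H$ over $z$, then $zc$ is generic in $H$, and hence regular. But $zc$ is conjugate to a generic element of $G$.
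\end{proof}

\begin{lemma}\label{conjugate}
Let $z_1,z_2\in G$ generate atoms. After replacing them by suitable conjugates, we have $d(z_1)=d(z_2)$ and $z_2\in z_1C^\alpha(z_1)$.
\end{lemma}

\begin{proof}
Take $g$ generic over $z_1,z_2$. By Lemma~\ref{cover}(a), after conjugating we may write $g=z_1c_1=z_2c_2$ with $c_m\in C^\alpha(z_m)$ regular. Put $Z_m=d(z_m)$, so that
\[
d(g)=Z_1\,d(c_1)=Z_2\,d(c_2).
\]
The quotient of $d(g)$ by $Z_2\,d(c_1)$ is an image of $d(c_2)$, and so is $p$-divisible. By Lemma~\ref{atoms}(b), $Z_1\le Z_2\,d(c_1)$. Thus $z_1u\in Z_2$ for some $u\in d(c_1)$. By Lemma~\ref{noatoms} the element $u$ is regular, so $z_1\in d(z_1u)\le Z_2$.

By symmetry $Z_1=Z_2$. Hence $C^\alpha(z_1)=C^\alpha(z_2)$, and $z_2=z_1c_1c_2^{-1}$ lies in $z_1C^\alpha(z_1)$.
\end{proof}

We can now eliminate the infinite atoms.

\begin{lemma}\label{structure}
Every atom of $G$ has order $p$, and all elements of order $p$ are conjugate.
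\end{lemma}

\begin{proof}
Let $z$ generate an atom $Z$, and suppose that $z^p\ne1$. Then $z^p$ generates the atom $Z^p$, which is conjugate to $Z$ by Lemma~\ref{conjugate}. So the groups $C(z)\le C(z^p)$ have the same dimension, and $C^\alpha(z)=C^\alpha(z^p)$. Call this group $H$.

Take $c$ and $h$ as in Lemma~\ref{cover}. By Lemma~\ref{regular}, $c^p$ is also generic in $H$ over $z$. So both $(zc)^h$ and its $p$-th power $(z^pc^p)^h$ are generic in $G$. Then $G$ is generically regular, contrary to (\dag).

If $z_1,z_2$ have order $p$, then after conjugating we have $z_1^{-1}z_2\in\gen{z_1}\cap C^\alpha(z_1)$. This intersection is trivial by Lemma~\ref{noatoms}.
\end{proof}

\section{Black box methods}\label{black}

Assume (\dag) with $p=2$. By Lemma~\ref{structure}, $G$ has no element of order $4$. This is enough to restore the usual dihedral calculus.

Let $x\in G$. If $x$ is regular, then $d(x)$ has no involution, and is uniquely $2$-divisible. Otherwise $d(x)$ contains an involution $k\notin d(x^2)$. Then $d(x)=\gen k\times d(x^2)$, and $d(x^2)=d(x)^2=d(x^4)$ is uniquely $2$-divisible. In either case there is a unique expression
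\[
x=k(x)\,s(x)^2,\qquad k(x)\in d(x)[2],\quad s(x)\in d(x^2).
\]
Clearly $k(x^{-1})=k(x)$. If $i$ and $j$ are involutions, they invert $d(ij)$. So they commute with $k(ij)$, and
\begin{equation}\label{dihedral}
i^{s(ij)}=i\,s(ij)^2=j\,k(ij).
\end{equation}

Fix an involution $t$ and a model $M$ containing it, and let $H=C^\alpha(t)$. By Lemma~\ref{noatoms}, $H$ has no atoms, and in particular $t\notin H$. Let $g,g'$ be independent generic elements over $M$. Since $C(t)/H$ has dimension $0$, Lemma~\ref{monomial}(a) yields the following.
\begin{equation}\tag{$*$}
\text{If $u\in C(t)$ is definable over $Mgg'$, then $uH$ is defined over $M$.}
\end{equation}
Put $i=t^g$, $j=t^{g'}$, $k=k(ij)$ and $s=s(ij)$.

\medskip\noindent\textbf{Case I: $k=1$.}
By \eqref{dihedral}, the element $u=gsg'^{-1}$ centralizes $t$. There is an automorphism over $M$ taking $(g,g')$ to $(tg,g')$. It fixes $i$, $j$ and $s$, so it takes $u$ to $tu$. By $(*)$ we have $tuH=uH$. As $H$ is normal in $C(t)$, this gives $t\in H$, a contradiction.

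\medskip\noindent\textbf{Case II: $k\ne1$.}
The involutions $u=gkg^{-1}$ and $u'=g'kg'^{-1}$ centralize $t$. An automorphism over $M$ which interchanges $g$ and $g'$ fixes $k$, and so takes $u$ to $u'$. By $(*)$ we have $uu'\in H$. Hence $k(uu')=1$, and by \eqref{dihedral} the element $s(uu')\in H$ conjugates $u$ to $u'$. Writing $\sim$ for conjugacy of pairs, we obtain
\[
(jk,k)\sim(i,k)\sim(t,u)\sim(t,u')\sim(j,k),
\]
where the first step is \eqref{dihedral} again.

So some $w\in C(k)$ satisfies $j^w=jk$. Then $w^2$ centralizes $j$, and hence so does $s(w)\in d(w^2)$. Thus the involution $v=k(w)$ also satisfies $j^v=jk$. But then $(vj)^2=k$, and $vj$ has order $4$, a contradiction.

\medskip
This proves Proposition~\ref{generic} for $p=2$.

\section{The case of odd primes}

Now assume (\dag) with $p$ odd. By Lemma~\ref{structure}, some element of order $p$ is inverted by an element $w$. Then $d(w)$ has a quotient of order $2$, so $G$ contains a $2$-atom $Z$.

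As $G$ is $2$-lean, all its connected subgroups are generically $2$-regular by \S\ref{black}. So Lemma~\ref{cover}(c), for the prime $2$, shows that the proper subgroup $C^\alpha(Z)$ is generous. By Lemma~\ref{noatoms}, all elements of this subgroup are $p$-regular. Thus $G$ is generically $p$-regular, contrary to (\dag). The proof of Proposition~\ref{generic} is complete.

\section{Cosets}

For elements of finite order there is a covering theorem with no restriction on the form of the rank. In finite Morley rank it follows from \cite[Theorem 2*]{BC}.

\begin{proposition}\label{cosets}
Let $G$ be a connected normal subgroup of some group, and let $a$ be a $p$-element of that group such that $C_G(a)$ is admissible.
\begin{enumerate}
\item[(a)] Let $A$ contain $a$, let $c$ be generic in $C_G\oo(a)$ over $A$, and let $h$ be generic in $G$ over $Ac$. Then $a\in d(ac)$, and $(ac)^h$ is generic in $aG$ over $A$.
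\item[(b)] The elements $b\in aG$ of a given order $p^k$ for which $C_G(b)$ is admissible fall into finitely many $G$-classes.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $y=ac$. By Proposition~\ref{generic}, $c$ is regular. So $a\in d(y)$ by Lemma~\ref{atoms}(c). The group $d(y)\le\gen aC_G(a)$ is $p$-lean.

We first note that (a) implies (b). Suppose that $b_1,b_2,\dots$ are pairwise nonconjugate elements as in (b), and take $x$ generic in $aG$ over all of them. By (a), the abelian group $d(x)$ is $p$-lean and contains a conjugate of every $b_m$. This is impossible.

We prove (a) by induction on $\U(G)$, the case $G=1$ being trivial. Let $\omega^\alpha n$ be the leading term of $\U(G)$. We have $\dim(a^h/A)=n-\dim C_G(a)$ and $\dim(y^h/Aa^h)\ge\dim C_G(a)$. Since $a^h$ is an element of $p$-power order in $d(y^h)$, it is algebraic over $Ay^h$. Hence
\[
\dim(y^h/A)=n.
\]
This finishes the proof if $G$ is $\alpha$-connected.

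Otherwise let $N=G^\alpha$. Choose a relatively definable subgroup $K$ of $G$, normal in $G\gen a$, with $K\oo=N$; we may suppose that it is defined over $A$. Use bars for images modulo $K$. Then $\U(\bar G)<\omega^\alpha$ and $\U(G)=\omega^\alpha n+\U(\bar G)$.

Let $L$ be the preimage in $G$ of $C_{\bar G}(\bar a)$. The $L$-conjugates of $a$ lie in $aK$, which is a union of boundedly many cosets of $N$. By (b) for $N$, which holds by induction, these conjugates fall into boundedly many $N$-classes. So $NC_G(a)$ has bounded index in $L$, and $C_G\oo(a)$ maps onto $C_{\bar G}\oo(\bar a)$.

It follows that $C_{\bar G}(\bar a)$ is admissible, and that $\bar c$ is generic in its connected component. By induction, $\bar y^{\bar h}$ is generic in $\bar a\bar G$. It has dimension $0$, so $y^h$ still has dimension $n$ over it. By (S2),
\[
\U(y^h/A)\ge\omega^\alpha n+\U(\bar G)=\U(G).\qedhere
\]
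\end{proof}

\section{Lifting}\label{lifting}

We must still pass from a hypothesis on subgroups to a hypothesis on sections. As torsion does not lift in general, this requires the results just obtained. An infinite abstract elementary abelian $p$-subgroup $V$ lies in the relatively definable one $Z(C(V))[p]$, so the following statement is unambiguous.

\begin{proposition}\label{lift}
Let $G$ be a group, assumed $2$-lean if $p$ is odd. If $G$ is not $p$-lean, then it has an infinite elementary abelian $p$-subgroup.
\end{proposition}

\begin{proof}
Call a connected group $\Gamma$ \emph{critical} if it is not $p$-lean, but all its proper connected subgroups are admissible, and if in addition it is $2$-lean when $p$ is odd. In a critical group, every proper subgroup is admissible. A connected subgroup of $G$ of minimal rank among those which are not $p$-lean is critical. So it suffices to show that critical groups are elementary abelian.

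A critical group $\Gamma$ has an infinite elementary abelian $p$-quotient $\Gamma/K$. If $K_1\le K$ is relatively definable and normal, then $\Gamma/K_1$ is also critical. Let $N\le K$ be the smallest subgroup containing all commutators and $p$-th powers. It is admissible. Suppose that $N\ne1$, and choose $\Gamma$ so that $\U(N)$ is minimal.

\medskip\noindent\emph{Step 1: $N$ is not central in $\Gamma$.}
If it is, then $[x,y]^p=[x^p,y]=1$, so all commutators lie in the finite group $N[p]$. Being connected, $\Gamma$ is then abelian. The $p$-th power map sends $\Gamma$ into $N$, which has smaller rank, so its kernel is infinite. By criticality the kernel is $\Gamma$, and $N=1$.

In particular $N$ is infinite. Let $\alpha$ be the leading exponent of $\U(N)$. A proper subgroup $N_1$ of $N$ which is normal in $\Gamma$ lies in a relatively definable normal subgroup $K_1\le K$ not containing $N$. Applying the minimality of $\U(N)$ to $\Gamma/K_1$, we see that $\dim N_1=0$. In particular $N$ is $\alpha$-connected.

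\medskip\noindent\emph{Step 2: $N$ is not abelian.}
Suppose that it is, and write it additively. By Step 1, $\Gamma/C_\Gamma(N)$ is a nontrivial connected elementary abelian $p$-group. So it contains a subgroup $F$ of order $p^2$. For $f\in F\setminus\{1\}$, the proper subgroup $C_N(f)$ is normal in $\Gamma$, and has dimension $0$. For $v\in N$ we have
\[
pv=\sum_{F_1}\sum_{f\in F_1}v^f-\sum_{f\in F}v^f,
\]
where $F_1$ runs over the $p+1$ subgroups of $F$ of order $p$. Thus $pN$ lies in the sum of the groups $C_N(f)$, and has dimension $0$. As $N[p]$ is finite, this is absurd.

So $\dim Z(N)=0$. Passing to $\Gamma/C_K(N)$, we may suppose by Lemma~\ref{monomial}(b) that $N$ is centerless.

\medskip\noindent\emph{Step 3: $N$ has no atoms.}
This is a Frattini argument. By Proposition~\ref{generic}, Lemma~\ref{cover}(c) applies in every $\alpha$-connected subgroup of $N$. Consider the generous subgroups of $N$ of the form $L=C_N^\alpha(X)$, where $X$ is a finite subset of $L$ consisting of generators of atoms. The group $N$ is one of these. Choose $L$ of minimal dimension among them. As $X$ is central in $L$, Lemma~\ref{cover}(c) shows that $X\subseteq d(y)$ whenever $y$ is generic in $L$ over $X$.

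Let $z\in L$ generate an atom. Then $L'=C_L^\alpha(z)=C_N^\alpha(X\cup\{z\})$ contains $z$, and is generous in $L$. It also contains $X$, because it contains an $L$-conjugate of such a generic element $y$. So $L'=L$ by minimality. Thus every atom of $L$ is central in $L$.

Write $X(y)$ for the set of all generators of atoms of $d(y)$. For $y$ generic in $L$ we have $X\subseteq X(y)\subseteq Z(L)$, and therefore $L=C_N^\alpha(X(y))$. Since $L$ is generous, it is conjugate in $N$ to $C_N^\alpha(X(x))$ for any sufficiently generic $x\in N$. The same holds for $L^\gamma$, for each $\gamma\in\Gamma$. Hence $\Gamma=N\cdot N_\Gamma(L)$.

So $N_\Gamma(L)$ maps onto $\Gamma/K$, and by criticality it is $\Gamma$. Being normal and generous, $L$ is equal to $N$. Thus all atoms of $N$ are central, and there are none.

\medskip\noindent\emph{Step 4.}
Let $g\in\Gamma\setminus N$. Since $d(g^p)\le N$, the element $g$ is not regular, and $d(g)=Z\,d(g^p)$ for some atom $Z$. By Step 3, the subgroup $Z^p\le N$ is trivial. So $gN$ contains an element $a$ of order $p$. The $\Gamma$-conjugates of $a$ lie in $aN$, and by Proposition~\ref{cosets}(b) they form finitely many $N$-classes. As $\Gamma$ is connected, $\Gamma=N\cdot C_\Gamma(a)$. By criticality, $a$ is central.

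Thus $\Gamma=N\cdot Z(\Gamma)$. By criticality again $\Gamma$ is abelian, contradicting Step 2.
\end{proof}

Next we remove the assumption of saturation. In infinite rank a uniformly definable family may contain arbitrarily large finite sets, so there is something to prove. We use Baudisch's theorem \cite{Ba}: \emph{a superstable group has a finite subnormal series of definable subgroups in which each factor is abelian or simple.}

\begin{proposition}\label{descent}
Let $G$ be a group definable over a model $M$, assumed $2$-lean if $p$ is odd. If $G(M)$ has no infinite elementary abelian $p$-subgroup, then $G$ is $p$-lean.
\end{proposition}

\begin{proof}
Say that a group has \emph{bounded $p$-rank} if its finite elementary abelian $p$-subgroups have bounded order. For a section of $G$ definable over $M$, this can be checked in $M$. By Proposition~\ref{lift} and compactness, it is equivalent to being $p$-lean.

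Suppose that the claim fails. Let $H\le G$ be $M$-definable, not $p$-lean, and of minimal rank. Then its $M$-definable subgroups of infinite index are admissible. We may replace $H$ by any $M$-definable subgroup of finite index. So by Baudisch's theorem, we may suppose that $H$ has an $M$-definable normal subgroup $K$ such that $S=H/K$ is infinite, and $S(M)$ is abelian or simple. As $K$ has bounded $p$-rank, $S$ does not.

Suppose that $S(M)$ is simple. Then $S$ is connected, and $C_S(b)$ is admissible for each $b\in S(M)$ of order $p$. By Proposition~\ref{cosets}(b), these elements fall into finitely many classes. Since their centralizers have bounded $p$-rank, so does $S(M)$, a contradiction.

So $S$ is abelian, and $S[p]$ is infinite. Replacing $H$ by the preimage of $S[p]$, we may suppose that $S$ has exponent $p$. Let $b\in H(M)$ have order $p$, and suppose that $C_H(b)$ has infinite index. Then it is admissible, and Proposition~\ref{cosets}(a) applies to $H\oo$ and $b$. Since $S$ is abelian, it shows that a generic element of $C_H\oo(b)$ has generic image in $S\oo$. So $C_H\oo(b)$ maps onto $S\oo$, although it is $p$-lean.

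Hence every $b\in H(M)$ of order $p$ has a centralizer of finite index. By (S1), the intersection $H_1$ of these centralizers is $M$-definable and of finite index. The group $H_1(M)$ has unbounded $p$-rank, and its elements of order $p$ are central. They generate an infinite elementary abelian subgroup of $G(M)$, a contradiction.
\end{proof}

\section{Proofs of the theorems}

We regard the given group as $G(M)$, where $G$ is a definable group in the monster model and $M$ is a model.

\begin{proof}[Proof of Theorems~\ref{toral} and~\ref{odd}]
Apply Proposition~\ref{descent}, first for the prime $2$ and then for $p$. It shows that $G$ is admissible. By Proposition~\ref{generic} and Lemma~\ref{regular}, the $p$-th power of a generic element is generic.

Let $a\in G(M)$ be a nontrivial $p$-element. By Proposition~\ref{cosets}(a), $a$ lies in $d(y)$ for some conjugate $y$ of a generic element. This group is $p$-divisible, so $a$ has a $p^k$-th root for every $k$.

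By Proposition~\ref{cosets}(b), the elements $b$ with $b^{p^k}$ conjugate to $a$ form finitely many conjugacy classes, for each $k$. Each of these classes is therefore defined over $M$, and meets $G(M)$ in a single $G(M)$-class. By K\"onig's lemma there are classes $\mathcal C_0=a^G,\mathcal C_1,\mathcal C_2,\dots$ such that the $p$-th power map sends $\mathcal C_{k+1}$ onto $\mathcal C_k$. Starting from $a_0=a$, we can now choose $a_{k+1}\in\mathcal C_{k+1}\cap G(M)$ with $a_{k+1}^p=a_k$. These elements generate a $p$-torus of $G(M)$ containing $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The group has no infinite $2$-subgroup. So Theorem~\ref{toral} applies, and every $2$-torus is trivial.
\end{proof}

For Theorem~\ref{local} we need one more lemma. In an $\omega$-stable theory, all type-definable groups are definable.

\begin{lemma}\label{fixed}
In an $\omega$-stable theory, let $H$ be a connected group and $a$ a definable automorphism of $H$ with $a^2=1$. If $C_H(a)$ is $2$-lean, then so is $H$.
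\end{lemma}

\begin{proof}
Take a counterexample with $\U(H)$ minimal. By Proposition~\ref{lift}, $H$ has an infinite elementary abelian $2$-subgroup $V$. On $Z(H)[2]$, the map $v\mapsto vv^a$ has its kernel and its image in $C_H(a)$. So $Z(H)[2]$ is finite, and there is $j\in V\setminus Z(H)$.

Let $\Gamma$ be the definable group of automorphisms of $H$ generated by $a$ and the inner automorphisms. Then $a$ and $j$ give involutions of $\Gamma$. They are not conjugate, because $C_H(j)$ is not $2$-lean. If $d(aj)\le\Gamma$ had no involution, it would be $2$-divisible by the descending chain condition, and a square root of $aj$ in it would conjugate $a$ to $j$. So $d(aj)$ contains an involution $k$, which commutes with $a$ and $j$.

The proper subgroup $C_H\oo(k)$ is $a$-invariant, so it is $2$-lean by minimality. Thus $k$ acts on the proper subgroup $C_H\oo(j)$ with a $2$-lean group of fixed points. By minimality again, $C_H\oo(j)$ is $2$-lean, a contradiction.
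\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Put $C_r=C_G(a^{2^r})$. By Proposition~\ref{descent}, $C_0$ is $2$-lean. The element $a^{2^r}$ acts on $C_{r+1}\oo$ as an automorphism of order at most $2$, with fixed points in $C_r$. By Lemma~\ref{fixed} and induction, every $C_r$ is $2$-lean. So $G$ is $2$-lean, and Theorem~\ref{toral} applies.
\end{proof}

\section{Afterword: the limits of the theorem}\label{after}

A theory is superstable exactly when it is both stable and supersimple. Neither condition suffices for Theorem~\ref{main}.

\begin{proposition}
There is a connected stable group with exactly one nontrivial $2$-element. There is a connected supersimple group of finite rank whose Sylow $2$-subgroups have order $4$.
\end{proposition}

\begin{proof}
Let $G=\Z/2\Z\oplus\bigoplus_{m<\omega}\Z e_m$, as a pure group. Like every abelian group, it is stable. Its connectedness follows from the argument used by Poizat for free groups. Let $B$ be a definable subgroup of finite index, and let $x\in G$. There are distinct indices $k,l$, outside the supports of $x$ and of the parameters defining $B$, with $e_k-e_l\in B$. The automorphism which sends $e_k$ to $e_k+x$ and fixes the other generators preserves $B$. Hence $x\in B$, and $B=G$.

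For the second example take $\mathrm{PSL}_2(F)$, where $F$ is a nonprincipal ultraproduct of finite fields of orders congruent to $3$ modulo $8$. This is an infinite simple group, definable in a supersimple field of rank $1$. Its Sylow $2$-subgroups are four-groups, as they are in the finite factors.
\end{proof}

Two statements known in finite Morley rank remain out of our reach.

\begin{problem}
Can the hypothesis on $2$-subgroups be removed from Theorem~\ref{odd}?
\end{problem}

\begin{problem}
Does Theorem~\ref{local} hold for all superstable groups?
\end{problem}

For the first, one has to exclude the configuration (\dag) for odd $p$ in the presence of an infinite elementary abelian $2$-subgroup. For the second, it would suffice to prove Lemma~\ref{fixed} for superstable groups. The difficulty there is that $d(aj)$ may contain an infinite atom and no involution.

\begin{thebibliography}{99}

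\bibitem{ABC} T.~Alt{\i}nel, A.~Borovik and G.~Cherlin, \emph{Simple Groups of Finite Morley Rank}, Amer. Math. Soc., 2008.

\bibitem{Ba} A.~Baudisch, On superstable groups, \emph{J. London Math. Soc.} (2) 42 (1990), 452--464.

\bibitem{BL} Ch.~Berline and D.~Lascar, Superstable groups, \emph{Ann. Pure Appl. Logic} 30 (1986), 1--43.

\bibitem{BBC} A.~Borovik, J.~Burdges and G.~Cherlin, Involutions in groups of finite Morley rank of degenerate type, \emph{Selecta Math.} 13 (2007), 1--22; arXiv:0711.4166.

\bibitem{Br} J.~Bray, An improved method for generating the centralizer of an involution, \emph{Arch. Math.} 74 (2000), 241--245.

\bibitem{BC} J.~Burdges and G.~Cherlin, Semisimple torsion in groups of finite Morley rank, \emph{J. Math. Log.} 9 (2009), 183--200; arXiv:0801.3953.

\bibitem{Ch} G.~Cherlin, Good tori in groups of finite Morley rank, \emph{J. Group Theory} 8 (2005), 613--621.

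\bibitem{Ja} E.~Jaligot, Generix never gives up, \emph{J. Symbolic Logic} 71 (2006), 599--610.

\bibitem{Po} B.~Poizat, \emph{Stable Groups}, Amer. Math. Soc., 2001.

\bibitem{Te} K.~Tent, From the Cherlin--Zilber Conjecture via sharply $2$-transitive groups to the Burnside problem, arXiv:2606.18207.

\bibitem{Wa} F.~O.~Wagner, \emph{Stable Groups}, Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
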